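# The Newtonian limit for Maxwell fluids in bounded domains: large data, sharp rates, and global regularity in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider incompressible upper-convected, corotational and lower-convected Maxwell fluids, without solvent viscosity or stress diffusion, in a bounded domain with the no-slip condition. For large, ill-prepared data and small relaxation time $\lambda$, we prove that a smooth solution exists on any time interval, finite or infinite, on which the limiting Navier–Stokes solution has finite strong norm. It converges to that solution at rate $\lambda$ in $L^2_tL^2_x$, and at rate $\sqrt\lambda$ in the energy norm of velocity and stress. Both rates are sharp. In two dimensions this gives global smooth solutions for arbitrarily large data when $\lambda$ is small.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary. With density and viscosity equal to one, the velocity $u$ and the symmetric stress $\sigma$ of a Maxwell fluid satisfy

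$$
\begin{cases}
u_t+u\cdot\nabla u+\nabla p=\operatorname{div}\sigma+f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\\
\lambda\big(\sigma_t+u\cdot\nabla\sigma-Q(\sigma,\nabla u)\big)+\sigma=2Su .
\end{cases}\tag{1.1}
$$

Here $(\nabla u)_{ij}=\partial_ju_i$, $2Su=\nabla u+\nabla u^T$, and

$$
Q(\sigma,L)=\alpha(L\sigma+\sigma L^T)-\beta(L^T\sigma+\sigma L),\qquad \alpha=\tfrac{1+a}2,\quad\beta=\tfrac{1-a}2,\quad a\in[-1,1].
$$

The values $a=1,0,-1$ give the upper-convected, corotational and lower-convected models. Setting $\lambda=0$ gives the Navier–Stokes equations

$$
U_t+U\cdot\nabla U+\nabla \pi=\Delta U+f,\qquad\operatorname{div}U=0,\qquad U|_{\partial\Omega}=0,\qquad U(0)=U_0. \tag{1.2}
$$

The problem is to justify this limit. System (1.1) is quasilinear and has no parabolic smoothing. Its shear waves have speed of order $\lambda^{-1/2}$, the boundary is characteristic, and the direct Sobolev energy estimate loses a derivative through $Q$.

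### 1.2. Previous results

* **Fixed $\lambda$.** Renardy [13] proved local existence for the Dirichlet problem. In the whole space, small global solutions were obtained by Kim [8] for a related integral model and by Zi [17] for analytic data.
* **The linearised limit.** Saut [14] treated $\lambda\to0$ for the linearised equations.
* **Positive solvent viscosity.** Molinet and Talhouk [9] and Bresch and Prange [2] justified the Newtonian limit for Oldroyd-type models. Their momentum equation keeps a fixed Laplacian, which (1.1) lacks.
* **No solvent viscosity.** Guan and Hu [4] recently proved the limit for the compressible upper-convected model in $\mathbb R^3$, for small analytic data, with rate $\sqrt\lambda$. They use analyticity to compensate for the loss of a derivative. Yong [16] and Peng [11] treated compressible relaxation models without $Q$ and without a boundary.
* **Simplified models.** For the semilinear equation $\lambda u_{tt}+u_t+u\cdot\nabla u+\nabla p=\Delta u$, large-data results are due to Brenier, Natalini and Puel [1], Paicu and Raugel [10], and, in bounded domains, Ilyin, Rykov and Zelik [5]. Racke and Saal [12] treated a variant with small data in the whole space. These models contain neither stress transport nor $Q$.

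To my knowledge, for (1.1) in a general bounded domain, neither an existence time independent of $\lambda$ nor the Newtonian limit has been proved.

### 1.3. Results

Let $H\subset L^2$ and $V\subset H^1_0$ be the usual solenoidal spaces, $P$ the Leray projector, and $A=-P\Delta$. We write $\|\cdot\|$ for the $L^2$ norm, $\|z\|_{V'}=\|A^{-1/2}z\|$, and $\partial=(\partial_t,\nabla)$. *Smooth* means $C^\infty$ up to the boundary. We take $f$ smooth on $\mathbb R\times\overline\Omega$ and put $\varphi(t)=\sum_{|\gamma|\le4}\|\partial^\gamma f(t)\|$.

Smooth data $(u_0,\sigma_0)$ determine all time derivatives at $t=0$, through the constitutive law and $u_t=P(\operatorname{div}\sigma-u\cdot\nabla u+f)$. The data are *compatible* if $\partial_t^ju(0)\in V$ for all $j\ge0$. This is necessary for a smooth solution to exist. Define

$$
\mathcal N_\lambda(t)=\sum_{j+k\le3}\lambda^{j+k/2}\Big(\|\partial_t^j\nabla^{k+1}u\|+\sqrt\lambda\,\|\partial_t^{j+1}\nabla^ku\|+\|\partial_t^j\nabla^k\sigma\|\Big).
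$$

The only terms without a positive power of $\lambda$ are $\|\nabla u\|$ and $\|\sigma\|$.

**Theorem 1.** *For every $M\ge1$ there are $\lambda_0,\eta_0,c,C>0$, depending only on $\Omega$ and $M$, with the following property. Let $0<T\le\infty$ and let $U$ solve (1.2), with*

$$
\|U\|_{L^\infty(0,T;H^1)}+\|U\|_{L^2(0,T;H^2)}+\|\varphi\|_{L^2(0,T)}+\|\varphi\|_{L^\infty(0,T)}\le M .
$$

*Let $0<\lambda\le\lambda_0$, and let $(u_0,\sigma_0)$ be compatible data with $\mathcal N_\lambda(0)\le M$ and $\|u_0-U_0\|\le\eta_0$. Then (1.1) has a unique smooth solution on $[0,T)$. It satisfies $\mathcal N_\lambda\le C$ and, with all time norms taken over $(0,T)$,*

$$
\|u-U\|_{L^\infty L^2}+\|u-U\|_{L^2H^1}+\|\sigma-2SU\|_{L^2L^2}\le C\big(\|u_0-U_0\|+\sqrt\lambda\big),\tag{1.3}
$$

$$
\|u-U\|_{L^\infty V'}+\|u-U\|_{L^2L^2}\le C\big(\|u_0-U_0\|_{V'}+\lambda\big).\tag{1.4}
$$

*If $f=0$, then $\mathcal N_\lambda(t)\le Ce^{-ct}$.*

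No relation between $\sigma_0$ and $2Su_0$ is assumed, and $M$ may be arbitrarily large.

**Corollary 2.**

1. *Let $d=2$ and $\varphi\in L^2\cap L^\infty(0,\infty)$. For every $M$ there is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, all compatible data with $\mathcal N_\lambda(0)\le M$ generate global smooth solutions.*
2. *Let $d=3$. Consider compatible data with $\mathcal N_\lambda(0)$ bounded and $u_0\to U_0\in V$ in $L^2$ as $\lambda\to0$. Then the lower limit of the lifespans is at least the lifespan of the strong solution $U$.*

*Proof.* For (1), take $U_0=u_0$. The two-dimensional energy and enstrophy estimates [3, 15] bound $U$ in $L^\infty H^1\cap L^2H^2$ on $(0,\infty)$ in terms of $M$ and $f$. For (2), apply Theorem 1 with any $T$ smaller than the lifespan of $U$. ∎

The next result shows that every strong Navier–Stokes solution is such a limit, and that the rates are optimal.

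**Proposition 3.**

1. *For $\lambda\le1$, $\mathcal N_\lambda(0)$ is bounded in terms of $\varphi(0)$ and*
$$\sum_{k\le3}\lambda^{k/2}\|u_0\|_{H^{k+1}}+\sum_{k\le4}\lambda^{k/2}\|\sigma_0\|_{H^k}.$$
2. *For every $U_0\in V$ and all small $\lambda$ there are compatible data with $\mathcal N_\lambda(0)=O(1)$, $\|u_0-U_0\|=O(\sqrt\lambda)$ and $\|u_0-U_0\|_{V'}=O(\lambda)$.*
3. *The powers of $\lambda$ in (1.3) and (1.4) cannot be improved in general.*

### 1.4. Method

We use the idea by which Kaltenbacher and Nikolić [7] treated the vanishing relaxation time limit of the Jordan–Moore–Gibson–Thompson equation. One derives energy bounds, weighted by powers of the relaxation time, with constants independent of it. The boundary is handled by differentiating in time, integrating the relaxation law as an ODE, and recovering spatial derivatives from an elliptic problem.

Three further steps are needed for (1.1).

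* We rewrite it as a damped wave equation with a Stokes constraint, in the spirit of [6, 13].
* We replace the last time derivative by a Lie derivative along the flow. This preserves $V$, its dual preserves gradients, and it loses no derivative of $\sigma$. The use of this dual operator goes back to Renardy [13]. The outcome is the Navier–Stokes enstrophy inequality for a Maxwell fluid, uniformly in $\lambda$ (Section 5).
* We close that inequality for large data by comparing $u+\lambda u_t$ with $U$. Comparison with the limit solution is also the strategy of [5].

The local theory we need, including a continuation criterion, is proved in Section 4.

## 2. Scaling and calculus inequalities

Put $\varepsilon=\sqrt\lambda\le1$ and

$$
x'=x/\varepsilon,\quad t'=t/\lambda,\quad u'=\varepsilon u,\quad\sigma'=\lambda\sigma,\quad f'=\varepsilon^3f .
$$

This turns (1.1) into the same system with $\lambda=1$ on $O=\varepsilon^{-1}\Omega$. **In Sections 2–5 we use these variables and drop the primes.**

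We equip $O$ with the measure $\varepsilon^{d-3}dx$. Then $\|g(\varepsilon\,\cdot)\|_{L^p(O)}=\varepsilon^{-3/p}\|g\|_{L^p(\Omega)}$ in both dimensions. For smooth $g,h$ and smooth $w\in V$, the following hold uniformly in $\varepsilon$:

$$
\|g\|_\infty\lesssim\|g\|_{H^2},\qquad\|gh\|\lesssim\|g\|_{H^i}\|h\|_{H^j}\quad(i,j\in\mathbb N_0,\ i+j\ge2),\tag{2.1}
$$

$$
\|Pg\|_{H^k}\lesssim\|g\|_{H^k},\qquad\|\nabla^2w\|_{H^k}\lesssim\|Aw\|_{H^k},\tag{2.2}
$$

$$
\|w\|_\infty^2\lesssim\|\nabla w\|\|\nabla^2w\|,\qquad\|\nabla w\|_\infty\lesssim\|\nabla^2w\|_{H^1},\qquad\varepsilon\|\nabla w\|\lesssim\|\nabla^2w\|.\tag{2.3}
$$

To see this, rescale the standard estimates on $\Omega$ [3, 15]. These are $H^1\subset L^6$, $\|g\|_\infty^2\lesssim\|g\|_{H^1}\|g\|_{H^2}$, the Poincaré inequalities for $w$ and $\nabla w$, the boundedness of $P$, and Stokes regularity. All lower-order terms acquire nonnegative powers of $\varepsilon$.

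At a fixed time, define

$$
|g|_k^2=\sum_{|\gamma|\le k}\|\partial^\gamma g\|^2,\qquad[g]_k=\|g\|_\infty+|\partial g|_{k-1}.
$$

These norms include time derivatives. We use $[g]_k$ only for $k\ge2$, in which case $[g]_k\lesssim|g|_k$. The symbol $\partial^i$ denotes any space-time derivative of order $i$, and $*$ denotes a bilinear expression with constant coefficients.

For a smooth $V$-valued field $v$, put

$$
D=\partial_t+v\cdot\nabla,\qquad D^*=D+(\nabla v)^T,\qquad\langle g\rangle_k=|g|_k+|Dg|_k .
$$

Note that $D^*\nabla q=\nabla Dq$. Leibniz' rule and (2.1) give

$$
|gh|_k\lesssim[g]_{\max(k,2)}|h|_k,\qquad[gh]_k\lesssim[g]_k[h]_k\quad(k\ge2),\tag{2.4}
$$

$$
|gh|_k\lesssim|g|_k|h|_{k-1}+|g|_{k-1}|h|_k\quad(k\ge3),\tag{2.5}
$$

$$
\big|[\partial^i,D]g\big|_{k-i}\lesssim|\partial v|_{\max(k-1,2)}|\nabla g|_{k-1}\quad(1\le i\le k).\tag{2.6}
$$

The first inequality in (2.4) holds for all $k\ge0$. Since $v\cdot\nabla$ is skew-symmetric on $L^2$, (2.6) implies

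$$
\tfrac12\tfrac d{dt}|g|_k^2\le\sum_{|\gamma|\le k}(\partial^\gamma Dg,\partial^\gamma g)+C|\partial v|_{\max(k-1,2)}|g|_k^2.\tag{2.7}
$$

## 3. The wave–Stokes equation

All constants in this section are independent of $\varepsilon$. Let $v$ be smooth and $V$-valued, and let $\rho$ be a smooth symmetric matrix field. Define

$$
\mathcal BL=\alpha L\rho-\beta\rho L-L(v\otimes v).
$$

This is a symmetric operator on matrices. Set

$$
\mathcal Mw=2v\cdot\nabla w_t-\operatorname{div}(\mathcal B\nabla w),\qquad\mathcal Lw=\mathcal L_{v,\rho}w=w_{tt}+w_t-\Delta w+\mathcal Mw .
$$

**Lemma 3.1.** *There is an expression of the form*

$$
F(v,\rho)=-v\cdot\nabla v-v_t\cdot\nabla v-(\nabla v)^TDv+\nabla\rho*\nabla v+(D^*+1)f
$$

*with the following property. Suppose that*

$$
D\rho+\rho=2Sv+Q(\rho,\nabla v),\tag{3.1}
$$

*and let $r=P(Dv-\operatorname{div}\rho-f)$. Then*

$$
P\big(\mathcal Lv-F(v,\rho)\big)=P(D^*+1)r.\tag{3.2}
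$$

*In particular, if $r(0)=0$, the momentum equation $r=0$ is equivalent to $P\mathcal Lv=PF(v,\rho)$.*

*Proof.* Since $\operatorname{div}v=0$, we have

$$
\operatorname{div}(\rho\nabla v^T)=\nabla\rho*\nabla v,\qquad\operatorname{div}(\nabla v^T\rho)=\nabla(\rho:\nabla v)+\nabla\rho*\nabla v .
$$

The divergence of (3.1) is therefore

$$
(D+1)\operatorname{div}\rho=\Delta v+\operatorname{div}(\alpha\nabla v\,\rho-\beta\rho\nabla v)-\beta\nabla(\rho:\nabla v)+\nabla\rho*\nabla v .
$$

Also $D^2v=v_{tt}+2v\cdot\nabla v_t+v_t\cdot\nabla v+\operatorname{div}(\nabla v\,(v\otimes v))$. Hence

$$
(D^*+1)(Dv-\operatorname{div}\rho-f)=\mathcal Lv-F(v,\rho)+\beta\nabla(\rho:\nabla v).
$$

Since $D^*$ preserves gradients, (3.2) follows. If $P(D^*+1)r=0$, testing with $r$ gives $\frac d{dt}\|r\|^2\le2\|\nabla v\|_\infty\|r\|^2$. This proves the last assertion. ∎

From now on we assume

$$
\|v\|_\infty+\|\rho\|_\infty\le\delta_0,\tag{3.3}
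$$

where $\delta_0$ is small and depends only on $\Omega$. Then

$$
E(w):=\tfrac12\|w+w_t\|^2+\tfrac12\|w_t\|^2+\|\nabla w\|^2+(\mathcal B\nabla w,\nabla w)\simeq|w|_1^2 .
$$

If $w$ is smooth and $V$-valued and $P\mathcal Lw=Ph$, testing with $w+2w_t$ gives

$$
\tfrac d{dt}E(w)+\|w_t\|^2+\|\nabla w\|^2=(h,w+2w_t)+\big((\mathcal B_t-\mathcal B)\nabla w,\nabla w\big)+2(v\cdot\nabla w,w_t).\tag{3.4}
$$

For $s\ge4$ we measure the coefficients by

$$
b_s=[v]_s+|\rho|_{s-1}+|D\rho|_{s-1}.
$$

Thus $\rho$ has one derivative fewer than $v$, but applying $D$ to it costs nothing. Given a smooth $V$-valued field $u$, define

$$
w_j=\partial_t^ju\quad(0\le j\le s-2),\qquad y=w_{s-2},\qquad w_{s-1}=Dy-y\cdot\nabla v.\tag{3.5}
$$

All these fields are $V$-valued, because $v\cdot\nabla y-y\cdot\nabla v$ is divergence free and vanishes on the boundary.

**Lemma 3.2 (no loss of derivatives).** *Let $P\mathcal Lu=PF$ with $F$ smooth, and let $b_{\max(4,s-1)}\le K$. Then $P\mathcal Lw_j=Ph_j$ for $0\le j\le s-1$, where*

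$$
\|h_j\|\le C_K\big(\langle F\rangle_2+b_4[\partial u]_3\big)\qquad(s=4),\tag{3.6}
$$

$$
\|h_j\|\le C_{K,s}\big(\langle F\rangle_{s-2}+|u|_s+b_s|u|_{s-1}\big)\qquad(s\ge5).\tag{3.7}
$$

*Proof.* For $j\le s-2$, take $h_j=\partial_t^jF-[\partial_t^j,\mathcal M]u$. The commutator is a sum of products

$$
\partial^ic*\partial^lu,\qquad c\in\{v,\mathcal B\},\quad i,l\ge1,\quad i+l\le s.\tag{3.8}
$$

We bound these products and their $D$-derivatives in $L^2$. By (2.4), $[c]_{s-1}+|Dc|_{s-1}\lesssim b_s$. By (2.6), both $\partial^ic$ and $D\partial^ic$ are then $O(b_s)$ in $H^{s-1-i}$.

Let $s=4$. The field $D\partial^lu$ is $O([\partial u]_3)$ in $H^{3-l}$. The same is true of $\partial^lu$ if $l\ge2$, while $\|\partial u\|_\infty\le[\partial u]_3$. Since $(3-i)+(3-l)\ge2$, (2.1) gives the bound $C_Kb_4[\partial u]_3$.

Let $s\ge5$. There are two cases.

* If $i\le s-2$, then $\partial^ic$ and $D\partial^ic$ are $O(1)$ in $H^{s-2-i}$, while $\partial^lu$ and $D\partial^lu$ are $O(|u|_s)$ in $H^{s-1-l}$. The indices add up to at least $s-3\ge2$.
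* If $i=s-1$, then $l=1$. The first factor is $O(b_s)$ in $L^2$, and the second is $O(|u|_{s-1})$ in $H^{s-3}\subset L^\infty$.

Also $\|D\partial_t^{s-2}F\|\lesssim\langle F\rangle_{s-2}$ by (2.6). Hence $h_0,\dots,h_{s-2}$ and $D^*h_{s-2}$ obey the stated bounds.

Now apply $D^*$ to $\mathcal Ly=h_{s-2}+\nabla q$. This gives $P\mathcal Lw_{s-1}=Ph_{s-1}$ with

$$
h_{s-1}=D^*h_{s-2}+[\mathcal L,D]y-\mathcal L(y\cdot\nabla v)-(\nabla v)^T\mathcal Ly .
$$

Write $\mathcal L=\sum_{1\le|\gamma|\le2}c_\gamma\partial^\gamma$. Each $c_\gamma$ is affine in $(v,\mathcal B,\nabla\mathcal B)$, so $\|c_\gamma\|_\infty\lesssim1$ and $\|Dc_\gamma\|_\infty\lesssim b_4$. Moreover,

$$
[\mathcal L,D]y=\sum_\gamma\big(c_\gamma[\partial^\gamma,D]y-(Dc_\gamma)\partial^\gamma y\big).
$$

By (2.4) and (2.6), the last three terms of $h_{s-1}$ are $O(b_4|y|_2)$ in $L^2$. Finally $|y|_2\le|u|_s$, and $|y|_2\le[\partial u]_3$ when $s=4$. ∎

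## 4. Local existence and continuation

In this section $\varepsilon$ is fixed, and constants may depend on it. The threshold $\delta_0$ remains independent of both $\varepsilon$ and $s$.

**Lemma 4.1.** *Assume (3.3) at a fixed time. If $w\in V$ is smooth and $-P\operatorname{div}(\nabla w+\mathcal B\nabla w)=Pg$, then for every $k\ge0$,*

$$
\|w\|_{H^{k+2}}\le C_k\Big(\|g\|_{H^k}+\|w\|_{H^{k+1}}+\sum_{i,l\ge1,\ i+l\le k+2}\big\||\nabla^i\mathcal B|\,|\nabla^lw|\big\|\Big).
$$

*The operator is an isomorphism from $V\cap H^{k+2}$ onto $H\cap H^k$.*

*Proof.* Smallness of $\|\mathcal B\|_\infty$ is invariant under dilation, so we may work on $\Omega$. Let $\Lambda$ be the expression in parentheses. Write the equation as

$$
-\Delta w-\mathcal B*\nabla^2w+\nabla q=g+\nabla\mathcal B*\nabla w .
$$

If $k\ge1$, this gives $\|\nabla q\|_{H^{k-1}}\lesssim\Lambda$.

Let $X$ be a product of $k$ smooth vector fields tangent to $\partial\Omega$. Then $Xw=0$ on $\partial\Omega$, and

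$$
\|-\Delta Xw-\mathcal B*\nabla^2Xw+\nabla Xq\|+\|\operatorname{div}Xw\|_{H^1}\lesssim\Lambda .
$$

Apply the $H^2$ estimate for the Stokes system with prescribed divergence [15, Ch. I, §2]. Its constant does not depend on $k$, so the $\mathcal B$ term can be absorbed for a fixed $\delta_0$. We obtain $\|Xw\|_{H^2}+\|\nabla Xq\|\lesssim\Lambda$. This controls all interior derivatives. Near the boundary it controls the derivatives of $w$ of normal order at most two, and those of $q$ of normal order at most one.

Extend the unit normal $n$ to a collar of the boundary. In the equation and in $\partial_n\operatorname{div}w=0$, the pair $(\partial_n^2w,\partial_nq)$ enters through the map

$$
(z,\pi)\mapsto\big(-z-\mathcal B(z\otimes n)n+\pi n,\ z\cdot n\big).
$$

This map is invertible for $\mathcal B=0$, hence for small $\mathcal B$. Apply $j$ normal and $k-j$ tangential derivatives to the two equations. Induction on $j=1,\dots,k$ bounds the remaining derivatives by $C\Lambda$.

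For fixed smooth $\mathcal B$, interpolation and $H^1$ coercivity remove the lower-order terms. The method of continuity along $\theta\mathcal B$, $0\le\theta\le1$, then gives the isomorphism. ∎

**Lemma 4.2.** *Under the assumptions of Lemma 3.2,*

$$
|u|_s\le C_{K,s}\Big(\sum_{j\le s-1}|w_j|_1+|F|_{s-2}+(1+|\rho|_{s-1})|u|_{s-1}\Big).
$$

*Proof.* Let $\Lambda$ be the expression in parentheses. Since $(s-1-i)+(s-1-l)\ge2$, each product (3.8) has $L^2$ norm at most $C[c]_{s-1}|u|_{s-1}\lesssim\Lambda$. Hence $\|h_j\|_{H^{s-2-j}}\lesssim\Lambda$ for $j\le s-2$.

We have

$$
y_t=w_{s-1}-v\cdot\nabla y+y\cdot\nabla v,\qquad Ay=P(h_{s-2}-y_{tt}-y_t-\mathcal My).
$$

With (2.2), these give $|y|_2\le C_0\delta_0|y|_2+C\Lambda$, where $C_0$ depends only on $\Omega$. So $|y|_2\lesssim\Lambda$.

For $j=s-3,\dots,0$ in turn, apply Lemma 4.1 to $\partial_t^ju$ with $k=s-2-j$ and

$$
g=h_j-\partial_t^{j+2}u-\partial_t^{j+1}u-2v\cdot\nabla\partial_t^{j+1}u.\tag{4.1}
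$$

The preceding steps give $\|g\|_{H^k}\lesssim\Lambda$. Therefore $\|\partial_t^ju\|_{H^{s-j}}\lesssim\Lambda$. ∎

We call a function *flat* if all its derivatives vanish at $t=0$.

**Lemma 4.3.** *Assume (3.3) on a bounded interval $[0,T]$.*

(a) *If $F$ is smooth and flat, then $P\mathcal Lu=PF$ has a unique smooth, flat, $V$-valued solution. If $b_4\le K$, then*
$$|u(t)|_4^2\le C\int_0^t\langle F\rangle_2^2 .$$

(b) *Let $s\ge5$. Suppose that (3.1) holds, that $u$ is smooth and $V$-valued with $P\mathcal Lu=PF(v,\rho)$, and that $b_{s-1}+|u|_{s-1}\le K$. Then $b_s\le C(|v|_s+|\rho|_{s-1})$ and*
$$|u(t)|_s^2+|\rho(t)|_{s-1}^2\le C\Big(1+\int_0^t|v|_s^2\Big).$$

*The constants depend on $K$ and on an upper bound for $T$. In (b) they also depend on $s$, on $f$, and on the derivatives of $u,v,\rho$ at $t=0$.*

*Proof.* (a) Take Galerkin approximations in the eigenfunctions of $A$, with zero data. They are flat. Differentiate the Galerkin equation $j$ times in $t$ and test with $\partial_t^{j+1}u$.

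The term $v\cdot\nabla\partial_t^{j+1}u$ contributes zero. The terms $(\partial_t^i\mathcal B\nabla\partial_t^{j-i}u,\nabla\partial_t^{j+1}u)$ with $i\ge1$ are integrated by parts in time. The remaining commutator terms are bounded directly. Induction on $j$ and Gronwall's inequality bound every $\partial_t^ju$ in $L^\infty(0,T;V)$, and we pass to the limit.

Suppose that all time derivatives of the limit lie in $L^\infty H^k$ for some $k\ge1$. Then (4.1), the isomorphism in Lemma 4.1 and induction on $j$ show that they all lie in $L^\infty H^{k+1}$. So $u$ is smooth. Uniqueness follows from (3.4).

For the estimate, put $e=\sum_{j\le3}E(w_j)+|u|_3^2+|F|_2^2$. Lemma 4.2 gives $|u|_4^2\lesssim e$. By (3.4), (3.6) and (2.7), $e'\lesssim e+\langle F\rangle_2^2$. Since $e(0)=0$, the estimate follows.

(b) By (3.1) and (2.5), $|D\rho|_{s-1}\lesssim|v|_s+|\rho|_{s-1}$. This proves the bound on $b_s$. Next, (2.4)–(2.6) give

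$$
|F(v,\rho)|_{s-2}\lesssim1+|\rho|_{s-1},\qquad\langle F(v,\rho)\rangle_{s-2}\lesssim1+b_s .
$$

For the only term containing $\rho$, we use $D(\nabla\rho*\nabla v)=D\nabla\rho*\nabla v+\nabla\rho*D\nabla v$ and (2.5) with $k=s-2$.

Put $e=1+\sum_{j\le s-1}E(w_j)+|\rho|_{s-1}^2$. Lemma 4.2 gives $|u|_s^2\lesssim e$. By (3.4), (3.7) and (2.7), $e'\lesssim e+|v|_s^2$. Gronwall's inequality finishes the proof. ∎

**Proposition 4.4.** *Compatible data with $\|u_0\|_\infty+\|\sigma_0\|_\infty<\delta_0$ generate a smooth solution for a positive time. While it satisfies (3.3), it is the only smooth solution with these data. A smooth solution on a bounded interval $[0,T^*)$ extends smoothly past $T^*$ if*

$$
\sup_{t<T^*}\big(\|u\|_\infty+\|\sigma\|_\infty\big)<\delta_0,\qquad\sup_{t<T^*}\big(|\partial u|_3+|\sigma|_3\big)<\infty .
$$

*Proof. Existence.* Borel's construction gives a smooth $V$-valued field $\bar u$ with the prescribed time derivatives at $t=0$. Let $T\le1$. Consider smooth $V$-valued fields $v$ on $[0,T]$ such that

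$$
v-\bar u\ \text{is flat},\qquad|v-\bar u|_4\le1.\tag{4.2}
$$

Let $\rho$ solve (3.1) with $\rho(0)=\sigma_0$. This is a linear ODE along the flow of $v$. By (2.7), $b_4\le K$ with $K$ independent of $v$ and $T$. In particular $v_t$ and $\rho_t$ are uniformly bounded, so (3.3) holds if $T$ is small.

The derivatives of $(v,\rho)$ at $t=0$ are those prescribed by the data. Hence $r$ in Lemma 3.1 is flat, and so is $P(F(v,\rho)-\mathcal L_{v,\rho}\bar u)$. Let $\nabla\bar q$ be the gradient part of $F(v,\rho)-\mathcal L_{v,\rho}\bar u$ for the particular choice $v=\bar u$. Then

$$
\tilde F=F(v,\rho)-\mathcal L_{v,\rho}\bar u-\nabla\bar q
$$

is flat for every $v$ satisfying (4.2), and $\langle\tilde F\rangle_2\le C$ uniformly.

Lemma 4.3(a) gives a unique $u=\Phi(v)$ with $u-\bar u$ flat and $P\mathcal L_{v,\rho}u=PF(v,\rho)$. It satisfies $|u-\bar u|_4^2\le CT$. We fix $T$ so that $CT\le1$.

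Now choose numbers $R_5,R_6,\dots$ successively. We require $R_s\ge\sup_t|\bar u|_s^2$. We also require $R_s$ to exceed the constant of Lemma 4.3(b) at order $s$, which is determined by the bounds at lower orders. Let $\mathcal K$ be the set of $v$ satisfying (4.2) and

$$
|v(t)|_s^2\le R_se^{R_st}\qquad\text{for all }s\ge5 .
$$

Lemma 4.3(b) shows that $\Phi(\mathcal K)\subset\mathcal K$. The set $\mathcal K$ is nonempty, convex and compact in $C^\infty([0,T]\times\overline O)$. Uniqueness for the two linear problems shows that $\Phi$ has a closed graph, so $\Phi$ is continuous. The Schauder–Tychonoff theorem gives a fixed point, which is a solution by Lemma 3.1.

*Uniqueness.* Let $(z,\zeta)$ be the difference between $(u,\sigma)$ and another smooth solution with the same data. It is flat. We have $P\mathcal L_{u,\sigma}z=P\tilde F$, where $\tilde F$ is linear in $z,\partial z,\zeta,\nabla\zeta$ with smooth coefficients. Similarly, $D\zeta$ is linear in $z,\nabla z,\zeta$. Therefore

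$$
\langle\tilde F\rangle_2+|D\zeta|_3\lesssim|z|_4+|\zeta|_3 .
$$

Lemma 4.3(a), (2.7) and Gronwall's inequality give $z=0$ and $\zeta=0$.

*Continuation.* The hypotheses and (3.1) bound $b_4+|u|_4$. Apply Lemma 4.3(b) with $v=u$, together with Gronwall's inequality, for $s=5,6,\dots$. All derivatives stay bounded, so the solution extends smoothly to $T^*$. Its values there are compatible data, and we restart. ∎

## 5. A uniform enstrophy inequality

All constants in this section depend only on $\Omega$. For a smooth solution of the rescaled system, set

$$
m=|\partial u|_3+|\sigma|_3,\qquad Z=|u_t|_3+\|\nabla^2u\|_{H^2}.
$$

Thus $Z$ contains every derivative of $u$ of order one to four except $\nabla u$. By (2.3),

$$
[\partial u]_3\lesssim Z,\qquad|\partial u|_3\simeq Z+\|\nabla u\|.\tag{5.1}
$$

**Proposition 5.1.** *There is $\delta_1>0$ such that, if $m\le\delta_1$ on an interval $I=[t_0,t_1]$, then $\|u\|_\infty+\|\sigma\|_\infty\le\delta_0/2$ on $I$ and*

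$$
\sup_Im^2+\int_IZ^2\lesssim m(t_0)^2+\int_I\|\nabla u\|^6+\sup_I|f|_4^2+\int_I|f|_4^2.\tag{5.2}
$$

*Proof.* We use Section 3 with $(v,\rho)=(u,\sigma)$, $s=4$ and $F=F(u,\sigma)$. By (2.3) and (3.1), $b_4\lesssim m$. This gives the first assertion. Put

$$
\Gamma=mZ+\|\nabla u\|^{3/2}Z^{1/2}+|f|_4 .
$$

*Step 1: the nonlinear terms.* By (2.3), (2.4), (2.6) and (5.1),

$$
\begin{aligned}
\langle\nabla\sigma*\nabla u\rangle_2&\lesssim\big(|\nabla\sigma|_2+|D\nabla\sigma|_2\big)[\nabla u]_2+|\nabla\sigma|_2|D\nabla u|_2\lesssim mZ,\\
|u_t\cdot\nabla u|_3+|(\nabla u)^TDu|_3&\lesssim\big(|u_t|_3+|Du|_3\big)[\nabla u]_3\lesssim mZ,\\
|u\cdot\nabla u|_3&\lesssim\|u\|_\infty\|\nabla u\|+|\partial u*\nabla u|_2+|u*\partial\nabla u|_2\lesssim\Gamma,\\
|\mathcal Mu|_2&\lesssim[u]_2|\nabla u_t|_2+[\mathcal B]_2|\nabla^2u|_2+|\nabla\mathcal B|_2[\nabla u]_2\lesssim mZ .
\end{aligned}
$$

Also $|(D^*+1)f|_3\lesssim|f|_4$, and $\langle g\rangle_2\lesssim|g|_3$ for every $g$. With (3.6), we conclude that

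$$
\langle F\rangle_2+|\mathcal Mu|_2+\sum_{j=1}^3\|h_j\|\lesssim\Gamma.\tag{5.3}
$$

From (3.5) we also have

$$
|w_3-u_{ttt}|_1\lesssim mZ,\qquad\sum_{j=1}^3|w_j|_1\lesssim Z.\tag{5.4}
$$

*Step 2: the energy.* Define

$$
\mathcal E=\|u_t\|^2+\|\nabla u\|^2+\sum_{j=1}^3E(w_j),\qquad\mathcal D=\|u_t\|^2+\sum_{j=1}^3\|\partial w_j\|^2 .
$$

Then $\mathcal D\lesssim\mathcal E\lesssim m^2$. Test the equation

$$
u_{tt}+u_t+Au=P(F-\mathcal Mu)\tag{5.5}
$$

with $2u_t$, and add (3.4) for $w_1,w_2,w_3$. Since $\|u\|_\infty+\|\mathcal B\|_\infty+\|\mathcal B_t\|_\infty\lesssim m$, (5.3) and (5.4) give

$$
\mathcal E'+\mathcal D\lesssim\Gamma Z.\tag{5.6}
$$

*Step 3: spatial derivatives.* By (5.4), $\sum_{j=1}^3|\partial_t^ju|_1\lesssim\mathcal D^{1/2}+mZ$. Differentiate (5.5) in time twice, once, and not at all, and apply (2.2):

$$
\begin{aligned}
\|\nabla^2u_{tt}\|&\lesssim\|u_{ttt}\|+\|\partial_t^4u\|+\Gamma,\\
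\|\nabla^2u_t\|_{H^1}&\lesssim\|u_{tt}\|_{H^1}+\|u_{ttt}\|_{H^1}+\Gamma,\\
\|\nabla^2u\|_{H^2}&\lesssim\|u_t\|_{H^2}+\|u_{tt}\|_{H^2}+\Gamma .
\end{aligned}
$$

Thus $Z\lesssim\mathcal D^{1/2}+\Gamma$. For small $\delta_1$, Young's inequality gives

$$
Z\lesssim\mathcal D^{1/2}+\|\nabla u\|^3+|f|_4.\tag{5.7}
$$

For every $\eta>0$ we have $\Gamma Z\le(m+\eta)Z^2+C_\eta(\|\nabla u\|^6+|f|_4^2)$. Taking $\eta$ and $\delta_1$ small in (5.6) and using (5.7), we obtain the enstrophy inequality

$$
\mathcal E'+cZ^2\le C\big(\|\nabla u\|^6+|f|_4^2\big).\tag{5.8}
$$

Since $\|\nabla u\|\le1$, (5.1) and (5.7) also give

$$
|\partial u|_3^2\lesssim\mathcal E+|f|_4^2.\tag{5.9}
$$

*Step 4: the stress.* We have $|D\sigma+\sigma|_3\lesssim|\nabla u|_3$. For small $\delta_1$, (2.7) therefore yields

$$
\tfrac d{dt}|\sigma|_3^2+|\sigma|_3^2\lesssim|\nabla u|_3^2.\tag{5.10}
$$

Integrate (5.8), use (5.9), and apply variation of constants to (5.10). This proves (5.2). ∎

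## 6. Proof of Theorem 1

We return to the original variables on $\Omega$. Put

$$
\mathcal Z=\|u\|_{H^2}+\|u_t\|+\varepsilon\|u_t\|_{H^1}+\lambda\|u_t\|_{H^2}.
$$

At corresponding times $t=\lambda t'$, the scaling gives

$$
m\simeq\varepsilon^{1/2}\mathcal N_\lambda,\qquad Z\gtrsim\varepsilon^{3/2}\mathcal Z,\qquad\|\nabla'u'\|=\varepsilon^{1/2}\|\nabla u\|,\qquad|f'|_4\le\varepsilon^{3/2}\varphi.\tag{6.1}
$$

Divide (5.2) by $\varepsilon$. As long as $\varepsilon^{1/2}\mathcal N_\lambda$ stays below a constant depending only on $\Omega$, we get

$$
Y(t):=\sup_{[0,t]}\mathcal N_\lambda^2+\int_0^t\mathcal Z^2\le C_*\Big(M^2+\int_0^t\|\nabla u\|^6\Big),\qquad C_*=C_*(\Omega)\ge1.\tag{6.2}
$$

Set $R^2=2C_*(M^2+32M^6+1)$. Take $\lambda_0$ so small that $\mathcal N_\lambda\le R$ implies $m\le\delta_1$. Let $T'$ be the supremum of the times $t<T$ such that a smooth solution exists on $[0,t]$ with $Y(t)\le R^2$. By Proposition 4.4, $T'>0$. We work on $[0,T')$, and $C_R$ denotes constants depending only on $\Omega$ and $R$.

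**Step 1: $u+\lambda u_t$ almost solves Navier–Stokes.** Let

$$
w=u+\lambda u_t\in V,\qquad G=u\cdot\nabla\sigma-Q(\sigma,\nabla u).
$$

Apply $1+\lambda\partial_t$ to $u_t=P\operatorname{div}(\sigma-u\otimes u)+Pf$. Use $\sigma+\lambda\sigma_t=2Su-\lambda G$ and

$$
w\otimes w=(1+\lambda\partial_t)(u\otimes u)+\lambda^2u_t\otimes u_t .
$$

The result is

$$
w_t+Aw+P\operatorname{div}(w\otimes w)=P(f+\lambda f_t+\operatorname{div}\mathcal R),\qquad\mathcal R=-\lambda\nabla u_t-\lambda G+\lambda^2u_t\otimes u_t .
$$

The bound $\mathcal N_\lambda\le R$ controls $\|\nabla u\|$, $\|\sigma\|$, $\varepsilon\|\sigma\|_{H^1}$, $\varepsilon\|u_t\|$ and $\lambda\|u_t\|_{H^1}$. Since $\|G\|\lesssim\|\sigma\|_{H^1}\|u\|_{H^2}$ and $\|u_t\otimes u_t\|\lesssim\|u_t\|_{H^1}^2$, we obtain

$$
\lambda\|\nabla u_t\|+\lambda\|G\|+\|\mathcal R\|\le C_R\,\varepsilon\mathcal Z.\tag{6.3}
$$

For $\psi\in V\cap H^2$, integration by parts and Hölder's inequality give

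$$
\begin{aligned}
|(\nabla u_t,\nabla\psi)|&\le\|u_t\|\|A\psi\|,\\
|(G,\nabla\psi)|&\lesssim\|\sigma\|\big(\|u\|_\infty\|\nabla^2\psi\|+\|\nabla u\|_{L^3}\|\nabla\psi\|_{L^6}\big),\\
|(u_t\otimes u_t,\nabla\psi)|&\le\|u_t\|\|u_t\|_{L^3}\|\nabla\psi\|_{L^6}.
\end{aligned}
$$

Consequently

$$
|(\mathcal R,\nabla\psi)|\le C_R\,\lambda\mathcal Z\,\|A\psi\|.\tag{6.4}
$$

**Step 2: comparison with $U$.** The difference $z=w-U$ satisfies

$$
z_t+Az+P(w\cdot\nabla z+z\cdot\nabla U)=P(\lambda f_t+\operatorname{div}\mathcal R).\tag{6.5}
$$

Test with $z$, and use $(z\cdot\nabla U,z)=-(z\cdot\nabla z,U)$ and (6.3):

$$
\tfrac d{dt}\|z\|^2+\|\nabla z\|^2\le C\|U\|_\infty^2\|z\|^2+C_R\lambda(\mathcal Z^2+\varphi^2).
$$

We have $\int\|U\|_\infty^2\lesssim M^2$ and $\|\lambda u_t\|_{L^\infty L^2}+\|\lambda u_t\|_{L^2H^1}\le C_R\varepsilon$. Since $u-U=z-\lambda u_t$, Gronwall's inequality gives

$$
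\|u-U\|_{L^\infty L^2}+\|u-U\|_{L^2H^1}\le C_R\big(\|u_0-U_0\|+\varepsilon\big).\tag{6.6}
$$

**Step 3: closing the estimate.** By (6.6) and $\|\nabla(u-U)\|\le R+M$,

$$
\int_0^{T'}\|\nabla u\|^6\le32M^6+32(R+M)^4C_R^2(\eta_0+\varepsilon)^2 .
$$

Choose $\eta_0$ and $\lambda_0$ so that the last term is at most $1$. Then (6.2) gives $Y\le R^2/2$ on $[0,T')$.

If $T'<T$, Proposition 4.4 extends the solution past $T'$, and $Y\le R^2$ persists for a short time by continuity. This contradicts the definition of $T'$. Hence $T'=T$. Existence, uniqueness and the bound on $\mathcal N_\lambda$ follow.

**Step 4: the stress.** The field $\theta=\sigma-2Su$ solves

$$
\lambda\theta_t+\theta=-\lambda G-2\lambda Su_t .
$$

Variation of constants and (6.3) give

$$
\|\theta\|_{L^2L^2}\le\varepsilon\|\theta(0)\|+C_R\varepsilon\le C_R\varepsilon .
$$

Together with (6.6), this proves (1.3).

**Step 5: the first-order rate.** Test (6.5) with $A^{-1}z$. Writing the convection terms in divergence form and using (6.4), we get

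$$
\tfrac d{dt}\|z\|_{V'}^2+\|z\|^2\le C\big(\|w\|_\infty^2+\|U\|_\infty^2\big)\|z\|_{V'}^2+C_R\lambda^2(\mathcal Z^2+\varphi^2).
$$

Here $\|w\|_\infty\lesssim\mathcal Z$, so the Gronwall coefficient has integral at most $C_R$. Moreover $\|u_t\|_{L^2L^2}\le R$, and

$$
\|u_t\|_{V'}\lesssim\|\sigma\|+\|u\|_{L^4}^2+\|f\|\le C_R .
$$

Gronwall's inequality and $u-U=z-\lambda u_t$ give (1.4).

**Step 6: decay.** Let $f=0$. In the rescaled variables, (2.3) and (5.4) give $\varepsilon^2\mathcal E\lesssim Z^2$. So (5.8) implies

$$
\frac{d\mathcal E}{dt'}\le\big(-c\lambda+C\|\nabla'u'\|^4\big)\mathcal E .
$$

By (6.1), $\int\|\nabla'u'\|^4dt'=\int\|\nabla u\|^4dt\le R^4$. Hence $\mathcal E\le C_R\,\varepsilon\,e^{-ct}$, where we may assume $c\le\frac12$. Now (5.9), (5.10) and (6.1) give $\mathcal N_\lambda(t)^2\le C_Re^{-ct}$. ∎

## 7. Proof of Proposition 3

**(1)** In the rescaled variables, the assumption and (2.3) give

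$$
\|u_0\|_\infty+\|\nabla u_0\|_{H^3}+\|\sigma_0\|_{H^4}+|f(0)|_4\lesssim\varepsilon^{1/2}.
$$

Differentiate the two evolution equations in time and use (2.1) and (2.2). Successively for $j=1,\dots,4$, we obtain

$$
\|\partial_t^ju(0)\|_{H^{4-j}}+\|\partial_t^j\sigma(0)\|_{H^{4-j}}\lesssim\varepsilon^{1/2}.
$$

Thus $m(0)\lesssim\varepsilon^{1/2}$, and (6.1) gives the claim.

**(2)** We hold a smoothed copy of $U_0$ steady by an auxiliary force, and switch this force off over one relaxation time. Constants may now depend on $U_0$ and $f$.

Work in the rescaled variables on $[-1,0]$. Let $\bar u$ be the rescaling of $e^{-\lambda A}U_0$, regarded as independent of time. The spectral theorem and Stokes regularity give

$$
\|\bar u\|_\infty+\|\nabla\bar u\|_{H^k}\le C_k\varepsilon^{1/2}\qquad\text{for every }k .
$$

Let $\bar\sigma$ solve (3.1) with $v=\bar u$ and $\bar\sigma(-1)=0$. The equation gives $|\bar\sigma|_5\lesssim\varepsilon^{1/2}$ at $t=-1$, and (2.7) extends this bound to $[-1,0]$. The pair $(\bar u,\bar\sigma)$ is an exact solution with force

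$$
\bar f=\operatorname{div}(\bar u\otimes\bar u-\bar\sigma),\qquad|\bar f|_4\lesssim\varepsilon^{1/2}.
$$

Choose a smooth function $\chi(t)$ equal to $1$ near $-1$ and to $0$ near $0$. Solve the system with force $\chi\bar f+(1-\chi)f$ and data $(\bar u,0)$ at $t=-1$. These data are compatible, because $(\bar u,\bar\sigma)$ is a solution near $t=-1$. As long as $m\le\delta_1$, Proposition 5.1 gives

$$
\sup m^2\le C\varepsilon+C\sup m^6 .
$$

For small $\varepsilon$, continuity and Proposition 4.4 show that the solution exists on $[-1,0]$ with $m\lesssim\varepsilon^{1/2}$. Its value $(u_0,\sigma_0)$ at $t=0$ is compatible for the force $f$, and $\mathcal N_\lambda(0)=O(1)$.

In the original variables the interval is $[-\lambda,0]$. There $\|u_t\|\lesssim\varepsilon^{-1}$. Also $\|u_t\|_{V'}\lesssim1$, by the momentum equation and the divergence form of $\bar f$. Hence $u_0-e^{-\lambda A}U_0$ is $O(\varepsilon)$ in $L^2$ and $O(\lambda)$ in $V'$. By the spectral theorem, the same bounds hold for $e^{-\lambda A}U_0-U_0$.

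**(3)** Let $\Omega$ be the unit disc, $a=1$ and $f=0$. Choose $\mu>0$ with $J_1(\sqrt\mu)=0$, where $J_k$ denotes the Bessel function. Put $U_0=J_1(\sqrt\mu\,r)e_\vartheta$. Then $U=e^{-\mu t}U_0$ solves (1.2), and

$$
2SU_0=\kappa(r)(e_r\otimes e_\vartheta+e_\vartheta\otimes e_r),\qquad\kappa=-\sqrt\mu\,J_2(\sqrt\mu\,r).
$$

Consider the smooth fields

$$
u=g(t)U_0,\qquad\sigma=2h(t)SU_0+k(t)\kappa^2\,e_\vartheta\otimes e_\vartheta .
$$

Both $u\cdot\nabla u$ and $\operatorname{div}(\kappa^2e_\vartheta\otimes e_\vartheta)$ are radial gradients. Direct substitution shows that $(u,\sigma)$ solves (1.1) if

$$
g'=-\mu h,\qquad\lambda h'+h=g,\qquad\lambda k'+k=2\lambda gh .
$$

Take $g(0)=1$, $k(0)=0$ and $h(0)\in\{0,1\}$. Then $u_0=U_0$ and the data do not depend on $\lambda$. By part (1), Theorem 1 applies.

If $h(0)=1$, then $\lambda g''+g'+\mu g=0$ and $g'(0)=-\mu$. Solving this equation gives, uniformly on $[0,1]$,

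$$
g(t)=e^{-\mu t}(1-\lambda\mu^2t)+O(\lambda^2).
$$

Hence $\|u-U\|_{L^2L^2}\ge c\lambda$.

If $h(0)=0$, then $h(t)=e^{-\mu t}-e^{-t/\lambda}+O(\lambda)$ on $[0,1]$. Hence $\|\sigma-2SU\|_{L^2L^2}\ge c\sqrt\lambda$. ∎
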